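\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[]{The third Dirichlet eigenvalue of a symmetric convex domain is minimal for the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disk is shown to be the unique minimizer of the third Dirichlet eigenvalue among centrally symmetric convex plane domains of given area. The same holds among convex domains invariant under any nontrivial rotation. This proves the Wolf--Keller conjecture for these domains, with no assumption of smoothness or of closeness to a disk.

The conjecture for general domains remains open.
\end{abstract}

\maketitle

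\section{\bf Results and Conjectures}

This paper proves an inequality of Faber--Krahn type for the third eigenvalue of the Dirichlet Laplacian. For a bounded plane domain of area $A$, write
\[
0<\lambda_1<\lambda_2\le\lambda_3\le\dots
\]
for the eigenvalues, and write $j_{\nu,n}$ for the $n$-th positive zero of the Bessel function $J_\nu$. The unit disk has $\lambda_2=\lambda_3=j_{1,1}^2\simeq14.68$.

\begin{theorem}\label{th:third}
If a bounded convex plane domain is centrally symmetric, or more generally is invariant under some rotation other than the identity, then
\[
\lambda_3A\ge\pi j_{1,1}^2 .
\]
Equality holds only for disks.
\end{theorem}

The second eigenvalue of a slightly eccentric ellipse lies below that of the disk of equal area, and so $\lambda_3$ cannot be replaced by $\lambda_2$ under central symmetry. For all other rotations it can.

\begin{theorem}\label{th:second}
If a bounded convex plane domain is invariant under a rotation of order at least $3$, then $\lambda_2A\ge\pi j_{1,1}^2$, with equality only for disks.
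\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. The real work concerns rotations of orders $2$ and $3$, since the estimates for order $3$ cover all higher orders.

Laugesen and Siudeja \cite{LS} obtained sharp lower bounds for higher eigenvalues of triangles by fixing the diameter instead of the area, and asked when the disk is optimal among general domains. Theorem~\ref{th:third} keeps the stronger normalization by area. Under that normalization the disk can minimize no eigenvalue besides the first and the third, among all open sets \cite{Be}. The third is the subject of a long-standing conjecture.

\begin{conjecture}[Wolf and Keller \cite{WK}; see also \cite{He}]\label{co:WK}
Every plane open set of finite area satisfies $\lambda_3A\ge\pi j_{1,1}^2$.
\end{conjecture}

We do not prove the whole conjecture, nor do we prove it for convex domains without symmetry.

Our method reduces the problem to the rays from the center of symmetry. We integrate a trial function along each ray against a fixed Bessel function. The angular part of the Dirichlet energy controls how much the resulting number can vary from ray to ray. With this control, a ray of length $R$ turns out to carry energy at least $c^2(1-R^2)/2$ above the level of the disk, where $c$ is the same for all rays. These lower bounds average to zero exactly when the area equals $\pi$.

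Elongated domains are handled separately, by an estimate that needs no symmetry and applies to every index.

\begin{theorem}\label{th:narrow}
Suppose a bounded convex plane domain lies in a strip of width $W$. If $\lambda_n\le4\pi^2/W^2$, then $\lambda_nA\ge\sqrt{28}\,\pi n$.
\end{theorem}

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:proof} gives the main argument, and Sections~\ref{sec:inv}--\ref{sec:arcs} prove the estimates used there. The Appendix collects facts about Bessel functions.

\section{\bf Literature and related results}\label{sec:lit}

At fixed area, one disk minimizes $\lambda_1$ (Faber--Krahn) and two equal disks minimize $\lambda_2$ (Krahn--Szeg\H{o}); see Henrot's book \cite{He}. Bucur and Henrot \cite{BH} proved that a quasi-open minimizer exists for $\lambda_3$. The computations of Oudet \cite{O} and of Antunes and Freitas \cite{AF} indicate that it is a disk.

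The sharp results toward Conjecture~\ref{co:WK} that we found in the literature are local. Wolf and Keller \cite{WK} established local minimality of the disk by a perturbation expansion, which Osting and Kao \cite{OK} applied to convex combinations of the first three eigenvalues. Recently Dai and Zhao \cite{DZ} have studied the local problem in all dimensions, and Baur \cite{Ba} has studied it for eigenvalue sums.

Global bounds are known with smaller constants. The Krahn--Szeg\H{o} inequality gives $\lambda_3A\ge2\pi j_{0,1}^2\simeq11.57\pi$. Tang and Wang's proof of P\'olya's conjecture for simply connected plane domains \cite{TW} gives $\lambda_3A>12\pi$ in that class.

For the diameter normalization of \cite{LS}, Bogosel, Henrot and Lucardesi \cite{BHL} determined the indices at which the disk is a weak local minimizer.

Two of our ingredients have antecedents. Bounding an eigenvalue from below through one-dimensional problems is a technique used by Hersch \cite{Her} for the fundamental tone. For $q\ge3$, Lemma~\ref{le:circle} rests on a form of an inequality on the circle due to Exner, Harrell and Loss \cite{EHL}; we include a short proof.

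\section{\bf Proof of Theorems~\ref{th:third} and \ref{th:second}: reduction to rays}\label{sec:proof}

Let $k=j_{1,1}$. Let $K$ be a convex domain of area $\pi$ that is not a disk and is invariant under a nontrivial rotation about the origin. The rotation has finite order, and so $K$ is invariant under rotation by $2\pi/q$ for some $q\ge2$. We assume that
\begin{equation}\label{eq:assume}
\lambda_3\le k^2\quad\text{if }q=2,\qquad\qquad\lambda_2\le k^2\quad\text{if }q\ge3,
\end{equation}
and derive a contradiction.

Write $K=\{r<R(\theta)\}$ in polar coordinates, and let $\av{\cdot}$ denote the mean over $\theta$. Thus $\av{R^2}=1$. Let $B_r$ be the open disk of radius $r$ about the origin, and define
\[
\Theta(r)=\frac1q\,\big|\{\theta\in[0,2\pi):R(\theta)>r\}\big|,\qquad \ell(r)=r\,\Theta(r).
\]
Since $K$ is not a disk, $\Theta(r)<2\pi/q$ for $r\ge1$.

Put $S=8$ if $q=2$, and $S=5$ if $q\ge3$. Define
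\[
\nu=\sqrt{S+1},\qquad\phi(r)=\frac{J_\nu(kr)}{J_\nu(k)},\qquad\sigma=\phi'(1),\qquad N=S\int_0^1\phi^2\,\frac{dr}r .
\]
By the Appendix, $\sigma<1$ and
\begin{equation}\label{eq:zeta}
1+\sigma>\zeta,\qquad\text{where}\quad
\zeta=\begin{cases}1.67,&q=2,\\0.458,&q\ge3.\end{cases}
\end{equation}
For a Lipschitz function $v(r)$ with $v(0)=0$, let
\[
F[v]=S\int_0^1v\,\phi\,\frac{dr}r .
\]

\medskip
\noindent Step 1 --- Choice of a trial function.

\begin{lemma}\label{le:inv}
If a real eigenfunction of $K$ changes sign and is invariant under rotation by $2\pi/q$, then its eigenvalue is at least $3j_{0,1}^2$.
\end{lemma}

The proof is in Section~\ref{sec:inv}. Because $3j_{0,1}^2>k^2$, the invariant functions contribute at most one eigenvalue $\le k^2$. Decompose the remaining eigenfunctions according to the characters of the rotation group. By \eqref{eq:assume} there is a nonzero complex linear combination $u$ of eigenfunctions such that
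\begin{equation}\label{eq:low}
\int_K\big(|\nabla u|^2-k^2|u|^2\big)\,dA\le0,\qquad u(r,\theta+2\pi/q)=\omega\,u(r,\theta),
\end{equation}
where $\omega^q=1$ and $\omega\ne1$. Extend $u$ by zero. It is Lipschitz, since $K$ is convex, and it vanishes at the origin.

Let $F(\theta)=F[u(\cdot,\theta)]$, with Fourier coefficients $F_m$. When $q=2$ we have a two-dimensional space of odd functions $u$ to choose from, and we choose one with
\begin{equation}\label{eq:constraint}
F_{-1}=0 .
\end{equation}

\medskip
\noindent Step 2 --- Exclusion of narrow domains.

Suppose $q=2$. As $3\sqrt{28}>k^2$, Theorem~\ref{th:narrow} and \eqref{eq:assume} show that $K$ lies in no strip of width $2\pi/k$. Central symmetry then gives
\begin{equation}\label{eq:inner}
B_{\pi/k}\subset K\qquad(q=2).
\end{equation}
Suppose $q\ge3$. A supporting line at distance $h$ from the origin and its rotated copies bound a regular $q$-gon that contains $K$. Its area is at most $3\sqrt3\,h^2$, and so $h^2\ge\pi/(3\sqrt3)$. In both cases,
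\begin{equation}\label{eq:Rmin}
R(\theta)^2>0.6\qquad\text{for all }\theta .
\end{equation}

\medskip
\noindent Step 3 --- The angular energy.

\begin{lemma}\label{le:circle}
With $c=\av{|F|}$, one has $\av{|F'|^2-|F|^2}\ge S\av{(|F|-c)^2}$.
\end{lemma}

\begin{proof}
If $q=2$ then only odd frequencies occur. By \eqref{eq:constraint} and $|F_1|\le c$,
\[
\av{|F'|^2-|F|^2}\ge8\big(\av{|F|^2}-|F_1|^2\big)\ge8\av{(|F|-c)^2}.
\]
Let $q\ge3$ and $\rho=|F|$, so that $\rho$ has period $2\pi/q$. We claim
\begin{equation}\label{eq:EHL}
\av{\rho^2}\le\frac4{q^2}\av{\rho'^2}+\av{|F'|^2-\rho'^2}.
\end{equation}
If $\rho$ has a zero, this follows from the Dirichlet Poincar\'e inequality on one period, because $|\rho'|\le|F'|$. Otherwise write $F=\rho e^{i\varphi}$. Over one period $\varphi$ changes by a constant $\vartheta$, and $|\vartheta|\ge2\pi/q$ since $\omega\ne1$. The function $\rho e^{i\pi\varphi/\vartheta}$ changes sign under $\theta\mapsto\theta+2\pi/q$. Hence
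\[
\frac{q^2}4\av{\rho^2}\le\av{\rho'^2}+\frac{\pi^2}{\vartheta^2}\av{\rho^2\varphi'^2}\le\av{\rho'^2}+\frac{q^2}4\av{\rho^2\varphi'^2},
\]
which is \eqref{eq:EHL}. Now Wirtinger's inequality yields
\[
\av{|F'|^2-|F|^2}\ge(1-4/q^2)\av{\rho'^2}\ge(q^2-4)\av{(\rho-c)^2},
\]
and $q^2-4\ge5$.
\end{proof}

Let $u_m(r)$ be the angular Fourier coefficients of $u$. Then $u_0=0$, and $|F_m|^2\le SN\int_0^1|u_m|^2\,dr/r$ by Cauchy--Schwarz. Multiply by $m^2-1$, sum over $m\neq0$, and use the lemma:
\begin{equation}\label{eq:angin}
\int_0^1\av{|u_\theta|^2-|u|^2}\,\frac{dr}r\ge\frac1N\av{(|F|-c)^2}.
\end{equation}
For $1<r<\max R$, each arc of $K\cap\partial B_r$ is disjoint from its rotated copies, and so has length at most $\ell(r)$. The function $u$ vanishes at its endpoints. Therefore
\begin{equation}\label{eq:angout}
\frac1{r^2}\av{|u_\theta|^2}\ge\frac{\pi^2}{\ell(r)^2}\av{|u|^2}.
\end{equation}

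\medskip
\noindent Step 4 --- The energy of a single ray.

Fix $\theta$ and write $R=R(\theta)$ and $v=u(\cdot,\theta)$. Define
\begin{align*}
I[v]&=\int_0^1\Big(|v'|^2+\frac{|v|^2}{r^2}-k^2|v|^2\Big)r\,dr,\\
O[v]&=\int_1^R\Big(|v'|^2+\frac{\pi^2|v|^2}{\ell(r)^2}-k^2|v|^2\Big)r\,dr,
\end{align*}
with $O[v]=0$ if $R\le1$, and let
\[
\mathcal E[v]=I[v]+O[v]+\frac{(|F[v]|-c)^2}N .
\]
Inequalities \eqref{eq:low}, \eqref{eq:angin} and \eqref{eq:angout} combine to give
\begin{equation}\label{eq:sum}
\av{\mathcal E[v]}\le\frac1{2\pi}\int_K\big(|\nabla u|^2-k^2|u|^2\big)\,dA\le0 .
\end{equation}

\begin{proposition}[Short rays]\label{pr:short}
If $R\le1$ then $\mathcal E[v]\ge c^2(1-R^2)/2$. The inequality is strict if $R<1$ and $v\not\equiv0$.
\end{proposition}

\begin{proposition}[Long rays]\label{pr:long}
If $R>1$ then $\mathcal E[v]\ge c^2(1-R^2)/2$.
\end{proposition}

These are proved in Sections~\ref{sec:short} and \ref{sec:long}. The set $\{\theta:R(\theta)<1\}$ is open and nonempty. Since $u$ is real analytic in $K$, we have $v\not\equiv0$ for almost every $\theta$. Thus
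\[
\av{\mathcal E[v]}>\frac{c^2}2\av{1-R^2}=0,
\]
contrary to \eqref{eq:sum}. Disks give equality in both theorems, and so the proofs are complete. \qed

\section{\bf Invariant modes: proof of Lemma~\ref{le:inv}}\label{sec:inv}

Let $f$ be the eigenfunction, and suppose its eigenvalue satisfies $\lambda<3j_{0,1}^2$. By Faber--Krahn, each nodal domain has area greater than $\pi/3$. Hence there are exactly two, $D_1$ and $D_2$. They carry opposite signs, and so each is invariant.

A nonempty invariant connected open set contains a Jordan curve around the origin. Indeed, join a point to its rotated image by a polygonal path in the set that avoids the origin. The rotated copies of this path form a loop with nonzero winding number, from which such a curve can be extracted.

Choose such curves $\Gamma_i\subset D_i$. They are nested, say with $\Gamma_1$ inside $\Gamma_2$. By connectedness $D_2$ lies outside $\Gamma_1$. So every Jordan curve in $D_2$ around the origin encloses $\Gamma_1$, and hence encloses $D_1$.

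We may take $f>0$ on $D_2$. Let $t>0$ be a regular value and $E=\{f>t\}$. We claim
\begin{equation}\label{eq:iso}
|\partial E|^2\ge8\pi|E| .
\end{equation}
If $E$ has an invariant component, then $D_1$ lies in a hole of that component. Two curves of $\partial E$ then enclose $D_1$, and $|\partial E|^2\ge16\pi|D_1|$. This gives \eqref{eq:iso}, since $|E|<2\pi/3<2|D_1|$. If no component $E_i$ is invariant, then $|E_i|\le|E|/2$ for all $i$, and $|\partial E|\ge\sum_i\sqrt{4\pi|E_i|}\ge\sqrt{8\pi|E|}$.

Let $f^*$ be the symmetric decreasing rearrangement of $f|_{D_2}$. The usual coarea argument, with \eqref{eq:iso} in place of the isoperimetric inequality, gives $\int_{D_2}|\nabla f|^2\ge2\int|\nabla f^*|^2$. Thus $\lambda|D_2|\ge2\pi j_{0,1}^2$. Adding $\lambda|D_1|\ge\pi j_{0,1}^2$ yields $\lambda\ge3j_{0,1}^2$, a contradiction. \qed

\section{\bf Narrow domains: proof of Theorem~\ref{th:narrow}}\label{sec:narrow}

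Take the strip horizontal, and let $w(x)\le W$ be the length of the vertical section at $x$. Write $\lambda=\lambda_n$. For $f$ in the real span of the first $n$ eigenfunctions, let $P(x)=\int f(x,y)\,dy$. On each section,
\[
\int f_y^2\,dy\ge\frac{4\pi^2}{w^2}\Big(\int f^2\,dy-\frac{P^2}w\Big),\qquad\int f_y^2\,dy\ge\frac{12P^2}{w^3}.
\]
The first is the periodic Wirtinger inequality. The second is Cauchy--Schwarz applied to $P=-\int(y-y_0)f_y\,dy$, where $y_0$ is the midpoint of the section.

Put $z=\lambda w^2\le4\pi^2$, and combine the two inequalities with weights $z/4\pi^2$ and $1-z/4\pi^2$. Since $(1+3/\pi^2)^2<48/28$, we get
\begin{equation}\label{eq:slice}
\int(\lambda f^2-f_y^2)\,dy\le\Big[\Big(1+\frac3{\pi^2}\Big)z-12\Big]\frac{P^2}{w^3}\le\frac{z^2}{28}\,\frac{P^2}{w^3}=\frac{\lambda^2}{28}\,wP^2 .
\end{equation}
Also $\int f_x^2\,dy\ge P'^2/w$, because $f$ vanishes on the boundary. In the area variable $s=\int_{-\infty}^xw$, it follows that
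\[
0\ge\int\big(|\nabla f|^2-\lambda f^2\big)\,dA\ge\int_0^A\Big(P_s^2-\frac{\lambda^2}{28}P^2\Big)ds,
\]
with $P=0$ at $s=0$ and $s=A$.

Choose $f\ne0$ so that $P$ is orthogonal to $\sin(j\pi s/A)$ for $1\le j<n$. Then $P\not\equiv0$, for otherwise \eqref{eq:slice} would force $f_x\equiv0$. Hence $\lambda^2/28\ge\pi^2n^2/A^2$. \qed

\section{\bf Short rays: proof of Proposition~\ref{pr:short}}\label{sec:short}

The form $I$ belongs to the operator $L=-\partial_r^2-r^{-1}\partial_r+r^{-2}-k^2$, for which
\[
LJ_1(kr)=0,\qquad L\phi=-S\phi/r^2 .
\]
Since $k$ is the first zero of $J_1$, the form is nonnegative on functions vanishing at $r=1$. This settles the case $R=1$. For $R<1$ it is positive definite on functions vanishing on $[R,1]$.

For $0<r<1$ define
\[
g_\mu(r)=\frac{krJ_\mu'(kr)}{J_\mu(kr)},\qquad\delta=g_\nu-g_1,\qquad T(r)=\phi(r)^2\delta(r)+S\int_r^1\phi(\rho)^2\,\frac{d\rho}\rho .
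\]

\begin{lemma}\label{le:T}
$T(r)<2/(1-r^2)$ whenever $0.6\le r^2<1$.
\end{lemma}

Assume the lemma for the moment, and let $R<1$. Put
\[
\eta(r)=\frac{\phi(R)}{J_1(kR)}J_1(kr)-\phi(r)\quad\text{on }[0,R],
\]
extended by zero. Then $L\eta=S\phi/r^2$ on $(0,R)$, and so $I[v,\eta]=F[v]$. The Wronskian identity $S\int_0^RJ_1(kr)\phi\,dr/r=J_1(kR)\phi(R)\delta(R)$ gives
\[
0<I[\eta]=F[\eta]=T(R)-N .
\]
Two applications of Cauchy--Schwarz show
\[
\mathcal E[v]\ge\frac{|F[v]|^2}{T(R)-N}+\frac{(|F[v]|-c)^2}N\ge\frac{c^2}{T(R)} .
\]
If $c>0$, the last quantity exceeds $c^2(1-R^2)/2$ by \eqref{eq:Rmin} and Lemma~\ref{le:T}. If $c=0$, then $\mathcal E[v]\ge I[v]$, which is positive unless $v\equiv0$. The proposition follows.

\begin{proof}[Proof of Lemma~\ref{le:T}]
Write $t=1-r^2\in(0,0.4]$. The Appendix shows that
\begin{equation}\label{eq:ML}
\begin{gathered}
g_1=1-\frac{2r^2}t-\Sigma,\qquad\Sigma\le2r^2,\\
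\delta-\frac2t\ge\sigma-1=\lim_{t\to0}\Big(\delta-\frac2t\Big).
\end{gathered}
\end{equation}
In particular $\delta>0$. Define
\[
D=\frac2t-T,\qquad H=\frac{t\,\phi\,\delta}{2r},\qquad G(t)=\frac1{1-t}\Big(\frac S{2+(\sigma-1)t}-2\Big).
\]
As $t\to0$ we have $\phi^2=1-\sigma t+O(t^2)$, and so $H\to1$ and $D\to1+\sigma$.

Bessel's equation reads $rg_\mu'=\mu^2-k^2r^2-g_\mu^2$. Thus $r\delta'=S-\delta(g_\nu+g_1)$, from which we find $rT'=\phi^2\delta^2$ and
\[
r(\log H)'=\frac S\delta-2+\Sigma\le t(1-t)G(t).
\]
Since $r\,\partial_r=-2(1-t)\,\partial_t$, these relations become
\[
\frac{d\log H}{dt}\ge-\frac{tG(t)}2,\qquad\frac{dD}{dt}=\frac{2(H^2-1)}{t^2}\ge\frac{4\log H}{t^2}.
\]
The function $G$ is positive, increasing and convex on $[0,0.4]$, being a product of two such functions. Integrating twice gives
\[
D\ge1+\sigma-2\int_0^tG(z)\Big(1-\frac zt\Big)dz\ge1+\sigma-2\int_0^{0.4}G(z)\Big(1-\frac z{0.4}\Big)dz .
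\]
Bounding $G$ by its chords over $[0,0.2]$ and $[0.2,0.4]$, we obtain
\[
D\ge1+\sigma-\frac{5G(0)+6G(0.2)+G(0.4)}{30}.
\]
For $q=2$ the three values of $G$ are at most $2$, $2.7$ and $3.9$, and the fraction is below $1.01$. For $q\ge3$ they are at most $0.5$, $1.2$ and $2.7$, and the fraction is below $0.42$. In both cases $D>0$ by \eqref{eq:zeta}.
\end{proof}

\section{\bf Long rays: proof of Proposition~\ref{pr:long}}\label{sec:long}

The potential in $O[v]$ is negative only where the arcs of $K$ are long. The next lemma, proved in Section~\ref{sec:arcs}, limits that region. Put $\kappa^2=15.69>k^2+1$. Let $p=1$ if $q=2$ and $p=3$ if $q\ge3$, and define
\[
M=\int_1^{\max R}\Big(\kappa^2-\frac{\pi^2}{\ell(r)^2}\Big)_+\frac{dr}{r^p}.
\]

\begin{lemma}\label{le:arcs}
One has $M\le\zeta$. Also $\max R<1.8$ if $q=2$, and $\max R^2<2.42$ if $q\ge3$.
\end{lemma}

Write $f=v(1)$ and $\alpha=(R^2-1)/2$. We treat the two parts of the ray in turn.

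Integration by parts gives $I[v,\phi]=\sigma f-F[v]$ and $I[\phi]=\sigma-N$. Expanding the inequality $I[v-f\phi]\ge0$, we get $I[v]\ge(\sigma+N)|f|^2-2|f||F[v]|$. Completing a square then shows
\begin{equation}\label{eq:inpart}
I[v]+\frac{(|F[v]|-c)^2}N\ge\sigma|f|^2-2c|f| .
\end{equation}

On $[1,R]$ substitute $V=rv$ and $s=(r^2-1)/2\in[0,\alpha]$. Then
\[
\int_1^R|v'|^2r\,dr=\int_0^\alpha|V_s|^2\,ds+|f|^2-\int_1^R|V|^2\frac{dr}{r^3}.
\]
Write $V=f(1-s/\alpha)+Z$, so that $Z$ vanishes at both endpoints, and let
\[
X=\zeta|f|^2+\int_0^\alpha|Z_s|^2\,ds .
\]
Because $\int|V_s|^2=|f|^2/\alpha+\int|Z_s|^2$, inequality \eqref{eq:zeta} implies
\begin{equation}\label{eq:outpart}
O[v]+\sigma|f|^2\ge\frac{|f|^2}\alpha+X-\int_1^R\Big(\kappa^2-\frac{\pi^2}{\ell^2}\Big)_+|V|^2\,\frac{dr}r .
\end{equation}
We have $|Z(s)|^2\le s(1-s/\alpha)\int|Z_s|^2$. By Cauchy--Schwarz,
\[
|V|^2\le\frac X\zeta\Big(1-\frac s\alpha\Big)\Big(1-\frac s\alpha+\zeta s\Big)\le\frac X\zeta\,e^{-(2/\alpha-\zeta)s}.
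\]
Lemma~\ref{le:arcs} gives $2/\alpha-\zeta>0$ when $q=2$, and $2/\alpha-\zeta>2$ when $q\ge3$. As $e^{-2s}\le r^{-2}$, in both cases $|V|^2\le Xr^{1-p}/\zeta$. The integral in \eqref{eq:outpart} is therefore at most $XM/\zeta\le X$.

Combining \eqref{eq:inpart} and \eqref{eq:outpart}, we conclude that
\[
\mathcal E[v]\ge\frac{|f|^2}\alpha-2c|f|\ge-c^2\alpha,
\]
which is the proposition. \qed

\section{\bf Circular arcs in a convex domain: proof of Lemma~\ref{le:arcs}}\label{sec:arcs}

Suppose $B_b\subset K$ with $b<1$, and let $\beta(r)=\arccos(b/r)$. The convex hull of $B_b$ and a point at radius $r$ meets the circle of radius $\rho\in(b,r)$ in an arc of half-angle $\beta(r)-\beta(\rho)$. Hence, if $\Theta(r)>0$,
\begin{equation}\label{eq:taper}
\Theta(\rho)\ge\min\{2\pi/q,\ \Theta(r)+2\beta(r)-2\beta(\rho)\}.
\end{equation}
For $\rho\ge1$ the minimum must be the second entry.

Let $\ell_0=\pi/\kappa=0.7931\ldots$. By \eqref{eq:Rmin} we may use $b=0.77$ in \eqref{eq:taper}. Since $\beta(r)-\beta(\rho)\ge b(1/\rho-1/r)$ and $2b>\ell_0$, the function $\Theta(r)-\ell_0/r$ decreases on $[1,\max R)$. So the set $\{r>1:\ell(r)>\ell_0\}$ is an interval, with endpoints $1$ and $1+y$, say. We may assume $y>0$, as otherwise $M=0$. Define
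\[
\Theta_0=\Theta(1),\qquad a=\int_1^{1+y}\ell\,dr,\qquad\text{so that}\quad\ell_0y\le a\le\frac{|K\setminus B_1|}q .
\]

We will use two bounds for $M$. The maximum of $(\kappa^2-\pi^2/\ell^2)/\ell$ is $2\kappa^3/(3\sqrt3\pi)<7.62$, and so
\begin{equation}\label{eq:M1}
M\le7.62\,a .
\end{equation}
Next, the H\"older and Jensen inequalities give
\[
a^2\int_1^{1+y}\frac{dr}{\ell^2r^p}\ge\Big(\int_1^{1+y}r^{-p/3}dr\Big)^3\ge\frac{y^3}{(1+y/2)^p}.
\]
Put $y_0=0.4$ if $q=2$, and $y_0=0.125$ if $q\ge3$. For $y\le y_0$ one has $\int_1^{1+y}r^{-p}dr\le1.01\,y(1+y/2)^{-p}$, and therefore
\begin{equation}\label{eq:M2}
(1+py/2)\,M\le y\big(15.85-9.86\,(y/a)^2\big).
\end{equation}

To apply \eqref{eq:M2} we need a lower bound on $y/a$. The function $r(\beta(r)-\beta(1))$ is concave. If $\tau$ is at most the slope of its chord over $[1,1+y_0]$, then \eqref{eq:taper} gives
\begin{equation}\label{eq:ell}
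\ell(r)\le r\Theta_0-2\tau(r-1)\qquad\text{when }1\le r\le1+y_0\text{ and }\ell(r)>0 .
\end{equation}
For $y\le y_0$, integration yields $a\le(y+y^2/2)\Theta_0-\tau y^2$. Eliminating $\Theta_0$, we see that for positive constants $\mu$ and $a_0$,
\begin{equation}\label{eq:ya}
a+\mu\Theta_0\le a_0\quad\Longrightarrow\quad\frac ya\ge\frac{\mu+y+y^2/2}{a_0+(a_0/2-\mu\tau)y}.
\end{equation}

\medskip
\noindent\emph{The case $q=2$.}
By \eqref{eq:inner} we may take $b=\pi/k=0.81989\ldots$. Then $\beta(1)=0.6095\ldots$, and $\tau=1.17$ is admissible. The area condition says
\begin{equation}\label{eq:area2}
\int_b^\infty\Theta(\rho)\rho\,d\rho=\frac\pi2(1-b^2)=0.51486\ldots,
\end{equation}
while
\[
\int_b^r2\big(\beta(r)-\beta(\rho)\big)\rho\,d\rho=b^2\big(\tan\beta(r)-\beta(r)\big).
\]
At $r=1.8$ the last expression exceeds $0.57$. By \eqref{eq:taper} and \eqref{eq:area2}, this proves $\max R<1.8$. At $r=1$ it equals $0.05963\ldots$. Since $1.92+2\beta(1)<\pi$ and $(1-b^2)/2>0.1638$, the same two relations give
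\begin{equation}\label{eq:lin2}
a+0.1638\min\{\Theta_0,1.92\}\le0.4553 .
\end{equation}

If $\Theta_0\ge1.92$, then $a<0.141$ and $M<1.08$ by \eqref{eq:M1}.

Suppose $\Theta_0<1.92$. If $y>0.4$, then $a>0.317$, and \eqref{eq:ell} at $r=1.4$ gives $\Theta_0>1.23$. This contradicts \eqref{eq:lin2}. So $y\le0.4$, and \eqref{eq:ya} shows
\[
\frac ya\ge\frac{0.1638+y+y^2/2}{0.4553+0.0361y}\ge0.32+2.54y .
\]
(The second inequality reduces to a quadratic with negative discriminant.) By \eqref{eq:M2}, the bound $M\le1.67$ follows from
\[
y\big(15.85-0.835-9.86(0.32+2.54y)^2\big)\le1.67,\qquad0\le y\le0.4 .
\]
This cubic is concave. At $y=0.2$ its value is below $1.652$ and its derivative lies between $-0.04$ and $0$. Hence it is below $1.66$ throughout.

\medskip
\noindent\emph{The case $q\ge3$.}
The rotated copies of a boundary point at radius $R$ span a regular $q$-gon in $\overline K$, with area at least $3\sqrt3R^2/4$. Thus $\max R^2\le4\pi/(3\sqrt3)<2.42$.

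Let $\gamma=2\pi/3-\Theta_0$. Choose one arc of $\partial B_1\setminus K$ from each orbit of the rotation. The angles of these arcs sum to $2\pi/q-\Theta_0\le\gamma$. By convexity, $B_1\setminus K$ lies in the circular segments cut off by the chords of these arcs and their rotated copies. The area $(\vartheta-\sin\vartheta)/2$ of a segment of angle $\vartheta$ is convex and superadditive on $[0,\pi]$. Since $|K\setminus B_1|=|B_1\setminus K|$, we deduce
\begin{equation}\label{eq:seg}
a\le\tfrac12(\gamma-\sin\gamma),\qquad B_{\cos(\gamma/2)}\subset K .
\end{equation}
Now take $b=\cos0.54$, for which $\tau=1.47$ is admissible. There are three ranges of $\gamma$.

(i) If $\gamma\le0.9$, then $a<0.0584$, and $M<0.446$ by \eqref{eq:M1}.

(ii) Suppose $\gamma\ge1.08$. Apply \eqref{eq:taper} with the disk in \eqref{eq:seg}. Wherever $r\ge1$ and $\Theta(r)>0$,
\[
\Theta(r)\le\frac{2\pi}3-2\arccos\frac{\cos(\gamma/2)}r\le\frac{2\pi}3-2\arccos\frac br .
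\]
Hence $\ell(r)\le1.015-1.92(r-1)$ on $[1,1.125]$. This bound is below $\ell_0$ at $r=1.125$, and so $y\le0.125$ and
\[
M\le\frac1{1.92}\int_{\ell_0}^{1.015}\Big(\kappa^2-\frac{\pi^2}{\ell^2}\Big)d\ell=\frac{\kappa^2(1.015-\ell_0)^2}{1.92\cdot1.015}<0.4 .
\]

(iii) Suppose $0.9\le\gamma\le1.08$. Then \eqref{eq:seg} gives $B_b\subset K$ and $a<0.09903$, whence $y\le a/\ell_0<0.125$. It also gives
\[
a+0.226\,\Theta_0\le0.3283,
\]
as one checks at the two endpoints, using convexity in $\gamma$. By \eqref{eq:ya} and another negative discriminant,
\[
\frac ya\ge\frac{0.226+y+y^2/2}{0.3283-0.168y}\ge0.66+4y .
\]
By \eqref{eq:M2}, the bound $M\le0.458$ follows from
\[
y\big(15.85-0.687-9.86(0.66+4y)^2\big)\le0.458,\qquad0\le y\le0.125 .
\]
This cubic is concave. At $y=0.0773$ its value is below $0.4562$ and its derivative lies between $-0.01$ and $0$. Hence it is below $0.457$ throughout. \qed

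\appendix
\section{\bf Bessel functions}

We use the values $j_{0,1}^2=5.78318\ldots$ and $k^2=14.68197\ldots$, along with standard facts from Watson's treatise \cite{W}.

Since $J_1(k)=0$, the recurrence relation gives $J_3(k)=4J_2(k)/k$. Thus for $\nu=3$,
\[
\sigma=\frac{kJ_2(k)}{J_3(k)}-3=\frac{k^2}4-3=0.6704\ldots .
\]
For $\nu=\sqrt6$, the continued fraction
\[
\sigma=\nu-\frac{kJ_{\nu+1}(k)}{J_\nu(k)}=\nu-\cfrac{k^2}{2(\nu+1)-\cfrac{k^2}{2(\nu+2)-\dotsb}}
\]
gives $-0.542<\sigma<-0.541$. These two values prove \eqref{eq:zeta}.

The product formula for $J_\mu$ yields
\[
g_\mu(r)=\mu-\sum_{n\ge1}\frac{2k^2r^2}{j_{\mu,n}^2-k^2r^2}.
\]
Let $\Sigma(r)$ be the sum of the terms with $n\ge2$ when $\mu=1$. This gives the formula for $g_1$ in \eqref{eq:ML}. Bessel's equation implies $g_1=(r-1)^{-1}+\frac12+o(1)$ as $r\to1$, and so $\Sigma(1)=2$. As $\Sigma(r)/r^2$ is increasing, $\Sigma\le2r^2$. Finally,
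\[
\delta-\frac2{1-r^2}=g_\nu-3+\Sigma=\nu-3-\sum_{n\ge1}\frac{2k^2r^2\,(j_{1,n+1}^2-j_{\nu,n}^2)}{(j_{\nu,n}^2-k^2r^2)(j_{1,n+1}^2-k^2r^2)} .
\]
The zeros increase with the order, and those of $J_1$ and $J_3$ interlace \cite[Chapter XV]{W}. Hence $k<j_{\nu,n}\le j_{3,n}<j_{1,n+1}$, and the right side decreases with $r$. Its value at $r=1$ is $\sigma-1$, which completes the proof of \eqref{eq:ML}.

\begin{thebibliography}{99}

\bibitem{AF} P. R. S. Antunes and P. Freitas, \emph{Numerical optimization of low eigenvalues of the Dirichlet and Neumann Laplacians}, J. Optim. Theory Appl. 154 (2012), 235--257.

\bibitem{Ba} M. Baur, \emph{Sums of Dirichlet eigenvalues in proximity of the disk and the ball}, arXiv:2610.13256.

\bibitem{Be} A. Berger, \emph{The eigenvalues of the Laplacian with Dirichlet boundary condition in $\mathbb R^2$ are almost never minimized by disks}, Ann. Global Anal. Geom. 47 (2015), 285--304.

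\bibitem{BHL} B. Bogosel, A. Henrot and I. Lucardesi, \emph{Minimization of the eigenvalues of the Dirichlet-Laplacian with a diameter constraint}, SIAM J. Math. Anal. 50 (2018), 5337--5361.

\bibitem{BH} D. Bucur and A. Henrot, \emph{Minimization of the third eigenvalue of the Dirichlet Laplacian}, Proc. Roy. Soc. London Ser. A 456 (2000), 985--996.

\bibitem{DZ} G. Dai and L. Zhao, \emph{Local minimizers of higher Dirichlet eigenvalues}, arXiv:2611.38627.

\bibitem{EHL} P. Exner, E. M. Harrell and M. Loss, \emph{Optimal eigenvalues for some Laplacians and Schr\"odinger operators depending on curvature}, Oper. Theory Adv. Appl. 108 (1999), 47--58.

\bibitem{He} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, 2006.

\bibitem{Her} J. Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. 11 (1960), 387--413.

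\bibitem{LS} R. S. Laugesen and B. A. Siudeja, \emph{Dirichlet eigenvalue sums on triangles are minimal for equilaterals}, arXiv:1008.1316.

\bibitem{OK} B. Osting and C.-Y. Kao, \emph{Minimal convex combinations of three sequential Laplace-Dirichlet eigenvalues}, Appl. Math. Optim. 69 (2014), 123--139.

\bibitem{O} \'E. Oudet, \emph{Numerical minimization of eigenmodes of a membrane with respect to the domain}, ESAIM Control Optim. Calc. Var. 10 (2004), 315--330.

\bibitem{TW} Q. Tang and Z. Wang, \emph{Strict Dirichlet P\'olya inequality for simply connected planar domains}, arXiv:2610.13139.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{WK} S. A. Wolf and J. B. Keller, \emph{Range of the first two eigenvalues of the Laplacian}, Proc. Roy. Soc. London Ser. A 447 (1994), 397--412.

\end{thebibliography}

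\end{document}
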